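\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}

\title{A short proof of the ampleness criterion on unitary Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
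\maketitle

\section*{Abstract}
Let $Y$ be the flag space over the mod $p$ fiber of a compact unitary Shimura variety, where the level at $p$ is hyperspecial and $p$ is inert in the totally real field and split in its CM extension. Deding Yang determined which automorphic line bundles on $Y$ are ample and which are nef. We give a short proof of his theorem for all signatures and all $p$. The main step is a bound for the degrees of subbundles of de Rham homology along a curve. We obtain it by iterating Frobenius on the Dieudonn\'e crystal and comparing exponential with linear growth. The proof uses no auxiliary Shimura varieties and no induction on signatures or strata.

\tableofcontents

\section{Introduction}

\subsection{Overview}

Vanishing theorems for the coherent cohomology of a Shimura variety usually start from an ample line bundle. In characteristic $p$, the special fiber contains complete curves that do not lift to characteristic zero. These curves make the ample cone depend on $p$.

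\medskip\noindent\textbf{Example:} Take a compact $U(2)$ Shimura variety with signature $(1,1)$ at all $N$ real places, and let $p$ be as in the abstract. Its special fiber carries Hodge line bundles $\omega_1,\dots,\omega_N$, ordered cyclically by Frobenius. The product $\bigotimes\omega_i^{\otimes k_i}$ is ample exactly when $pk_i>k_{i+1}$ for every $i$ \cite{YangU2}. In characteristic zero the condition is only $k_i>0$.

\medskip
In higher rank, automorphic vector bundles are direct images of line bundles $\cL_Y(\lambda)$ on a flag space $Y$. The problem then takes the following form.

\medskip\noindent\textbf{Question:} Which inequalities on $\lambda$ describe the ample cone of $Y$?

\medskip
The answer was reached in several stages.
\begin{enumerate}
\item Andreatta and Goren \cite{AG} treated Hilbert modular surfaces.
\item Tian and Xiao \cite{TX} found necessary inequalities in type $A_1$ and conjectured that they suffice. Yang proved this in \cite{YangU2}.
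\item Brunebarbe, Goldring, Koskivirta and Stroh obtained a sufficient condition from Hasse invariants in unpublished work. See \cite{Alexandre} for the Siegel case.
\item Yang \cite{Yang} settled the unitary case in every rank. His proof constructs correspondences between strata for different signatures and Hasse invariants on iterated blow-ups. It then runs an induction over all unitary Shimura varieties at once.
\end{enumerate}
We know of no other proof of the last result. This paper gives one that stays on a single Shimura variety and uses no statement from \cite{Yang}.

\subsection{Statement of the main results}

Let $F$ be a totally real field of degree $N$, let $p$ be a prime inert in $F$, and let $E/F$ be a CM extension with $p\cO_E=\mathfrak q\mathfrak q^c$. Let $X$ be the geometric special fiber of a unitary Shimura variety for $E/F$, with hyperspecial level at $p$ and signature $(m_i,n_i)_{i\in\ZZ/N}$, where $m_i+n_i=n\ge2$. As in \cite{Yang}, we work in the compact case: $X$ is proper.

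De Rham homology gives rank $n$ bundles $\cH_i$ on $X$, with Hodge subbundles $\omega_i$ of rank $m_i$. The \emph{flag space} $Y\to X$ classifies complete flags $\cF^i_\bullet$ in the $\cH_i$ such that $\cF^i_{m_i}=\omega_i$. To a weight $\lambda=(k^i_j)\in\ZZ^{Nn}$ one attaches
\[
\cL_Y(\lambda)=\bigotimes_{i\in\ZZ/N}\ \bigotimes_{j=1}^n(\cF^i_j/\cF^i_{j-1})^{\otimes k^i_j}.
\]

Put $T=\{i: 0<m_i<n\}$. For $i\in T$, let $a(i)$ be the least positive integer such that $i':=i+a(i)$ lies in $T$. Define linear forms in $\lambda$ by
\begin{align*}
\alpha^i_j&=k^i_{j+1}-k^i_j &&(1\le j\le n-1),\\
\beta_i&=\sum_{u=0}^{a(i)-1}p^{a(i)-u}\big(k^{i+u}_1-k^{i+u}_n\big)-\big(k^{i'}_{m_{i'}}-k^{i'}_{m_{i'}+1}\big) &&(i\in T).
\end{align*}
Call the signature \emph{exceptional} if $T$ has exactly one element, which we then label $1$, and $m_1\in\{1,n-1\}$. Write $q=p^N$ and $K_r=\sum_{u=0}^{N-1}p^{-u}k^{1+u}_r$, and set
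\begin{align*}
\gamma&=\Big(\sum_{u=0}^{n-2}q^u\Big)(K_1-K_n)-\sum_{r=2}^{n-1}q^{r-2}(K_r-K_n),\\
\gamma^\vee&=\Big(\sum_{u=0}^{n-2}q^u\Big)(K_1-K_n)-\sum_{r=2}^{n-1}q^{n-1-r}(K_1-K_r).
\end{align*}

\begin{thm}[Yang]\label{main}
The line bundle $\cL_Y(\lambda)$ is ample if and only if $\alpha^i_j>0$ for all $i$ and all $j\ne m_i$, and in addition:
\begin{enumerate}
\item $\beta_i>0$ for all $i\in T$, if the signature is not exceptional;
\item $\gamma>0$, if $T=\{1\}$ and $m_1=n-1$;
\item $\gamma^\vee>0$, if $T=\{1\}$ and $m_1=1$.
\end{enumerate}
It is nef if and only if the corresponding weak inequalities hold.
\end{thm}

This is the main theorem of \cite{Yang}. Our case (1) combines its first case, $T=\emptyset$, with its fourth.

\subsection{Application to partial flag spaces}

Let $J$ be a set of pairs $(i,j)$ with $1\le j\le n-1$ and $j\neq m_i$. Let $Y_J\to X$ be the partial flag space that remembers $\cF^i_j$ only for $(i,j)\in J$. If $\alpha^i_j=0$ for all $(i,j)\notin J$ with $j\ne m_i$, then $\cL_Y(\lambda)$ descends to $Y_J$.

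\begin{coro}\label{partial}
The descended bundle is ample if and only if $\alpha^i_j>0$ for $(i,j)\in J$ and the relevant condition \textup{(1)}, \textup{(2)} or \textup{(3)} holds. It is nef if and only if the weak inequalities hold. In particular, $\bigotimes_{i\in T}(\det\omega_i)^{\otimes k_i}$ is ample on $X$ if and only if $p^{a(i)}k_i>k_{i'}$ for all $i\in T$.
\end{coro}

The nefness statement and the case of $X$ appear in \cite{Yang}. The necessity of the strict inequalities on intermediate flag spaces is left open there.

\subsection{Ingredients of the proof}

\subsubsection{A degree bound from the Dieudonn\'e crystal}

Outside the exceptional case, sufficiency comes down to one inequality. On a smooth projective curve mapping to $X$, every subbundle $\cE\subseteq\cH_i$ satisfies
\begin{equation}\label{intro}
\deg\cE\le\deg\omega_i+p^{-1}\deg\omega_{i-1}+p^{-2}\deg\omega_{i-2}+\cdots.
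\end{equation}
We evaluate the crystal on a lift of the curve and apply Frobenius $r$ times. If \eqref{intro} failed, this would give a quotient killed by $p^{r+1}$ whose degree is negative and of order $p^r$. But such a quotient is built from $r+1$ quotients of the fixed bundle $\cH_i$, so its degree can decrease only linearly in $r$.

Playing boundedness against multiplication by $p$ is a familiar idea, used for instance for Higgs sheaves by Langer \cite{Langer}. Lattices in an isocrystal are compared through their reductions mod $p$ by Esnault and Shiho \cite{ES}, following Langton. Our contribution is the direct proof of \eqref{intro}, which replaces the correspondences and the induction of \cite{Yang}.

The exceptional case needs a sharper bound. We get it by applying the operation behind Yang's ``slopes'' \cite[\S6]{Yang} once, to a subbundle of maximal degree. The reduction of ampleness to the nefness of the extremal classes follows \cite[\S7.2]{Yang}.

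\subsubsection{Test curves}

For necessity we exhibit one curve for each inequality. These are essentially the curves of \cite[\S5]{Yang}, and the rational ones go back to Moret-Bailly \cite{MB}, Helm \cite{Helm} and Tian--Xiao \cite{TX}. We construct them from a single point of $Y$, so no global description of a stratum is needed.

\subsubsection{Structure of the paper}

Section 2 lists the standard results that we use. Section 3 contains two computations with Chern classes on $Y$. Section 4 proves necessity. Section 5 proves the degree bounds, and Section 6 deduces sufficiency.

\section{Unitary Shimura varieties}

\subsection{Notations}

Put $\FF=\overline{\FF}_p$ and $W=W(\FF)$, with Frobenius $\sigma$. Label the embeddings $\tau_i:\cO_{E,\mathfrak q}\to W$ by $i\in\ZZ/N$ so that $\tau_{i+1}=\sigma^{-1}\tau_i$. A superscript $(p^s)$ denotes pullback by the $s$-th power of absolute Frobenius. For a vector bundle $\cE$, we write $[\cE]$ for the class of $\det\cE$ in the rational Picard group. A \emph{curve} is a smooth connected projective curve over $\FF$. Bundles keep their names after pullback.

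\subsection{Moduli interpretation}\label{moduli}

We allow any unitary PEL datum that is unramified at $p$, as in \cite[\S5]{Kottwitz}, whose algebra is central simple over $E$, say of degree $\delta$. The moduli problem written out in \cite{Yang} has $\delta=1$. The level is neat away from $p$. The special fiber $X/\FF$ is smooth of pure dimension $\sum m_in_i$, and it is proper by assumption.

Let $A/X$ be the universal abelian scheme. Morita equivalence and the polarization give
\[
A[p^\infty]=A[\mathfrak q^\infty]\times A[(\mathfrak q^{c})^\infty]\cong\GG^\delta\times(\GG^\vee)^\delta,
\]
where $\GG$ is a $p$-divisible group of height $nN$ with an action of $\cO_{E,\mathfrak q}$. Let $\DD_i$ be the $\tau_i$-part of its covariant Dieudonn\'e crystal. Then $\cH_i$ is the value of $\DD_i$ on $X$, and $\omega_i\subseteq\cH_i$ is the Hodge filtration. The Hodge line bundle
\begin{equation}\label{hodge}
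\det\omega_{A^\vee/X}\cong\bigotimes_i\big(\det\omega_i\otimes\det(\cH_i/\omega_i)^{-1}\big)^{\otimes\delta}
\end{equation}
is ample on $X$ \cite[Theorem 7.2.4.1]{Lan}.

Exchanging $\mathfrak q$ and $\mathfrak q^c$ dualizes each $\cH_i$ and its flag. This replaces $m_i$ by $n_i$ and $k^i_j$ by $-k^i_{n+1-j}$, so it exchanges $\gamma$ and $\gamma^\vee$. Case (3) of Theorem \ref{main} is therefore equivalent to case (2), and \emph{we treat only cases \textup{(1)} and \textup{(2)} from now on}.

\subsection{Review of Dieudonn\'e theory}

We use three standard facts. The last two are needed only for necessity.

\medskip\noindent\textbf{(D1)} \cite{BBM} Each $\DD_i$ is a locally free crystal of rank $n$, compatible with base change. There are maps $\sF:\DD_{i+1}^{(p)}\to\DD_i$ and $\sV:\DD_i\to\DD_{i+1}^{(p)}$ with $\sF\sV=p$ and $\sV\sF=p$. On de Rham homology they satisfy $\ker\sF=\operatorname{im}\sV=\omega_{i+1}^{(p)}$ and $\ker\sV=\operatorname{im}\sF$. Thus we have exact sequences
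\begin{equation}\label{conj}
0\longrightarrow(\cH_{i+1}/\omega_{i+1})^{(p)}\xrightarrow{\ \sF\ }\cH_i\xrightarrow{\ \sV\ }\omega_{i+1}^{(p)}\longrightarrow0.
\end{equation}

\medskip\noindent\textbf{(D2)} (Gabber; see \cite[Theorem D]{Lau}.) Over a perfect ring $R$ of characteristic $p$, evaluation of the crystal on $W(R)$ is an equivalence from $p$-divisible groups to Dieudonn\'e modules. These are finite projective $W(R)$-modules $D$ with a $\sigma$-linear map $\sF$ and a $\sigma^{-1}$-linear map $\sV$ such that $\sF\sV=\sV\sF=p$. The Hodge filtration is $\sV D/pD$. By gluing, the same holds over perfect schemes.

\medskip\noindent\textbf{(D3)} \cite[Chapter 6]{RZ} Let $x\in X(\FF)$ and let $S$ be a quasi-compact separated $\FF$-scheme. Let $\GG'/S$ be a $p$-divisible group with $\cO_{E,\mathfrak q}$-action whose Hodge bundles have ranks $m_i$. If there is an equivariant quasi-isogeny $\rho:\GG_x\times S\to\GG'$, then $\GG'$ is the pullback of $\GG$ along a morphism $S\to X$. To obtain this morphism, one modifies $A_x\times S$ by the $p$-power quasi-isogeny given by $\rho$ at $\mathfrak q$ and by $(\rho^\vee)^{-1}$ at $\mathfrak q^c$, and transports the PEL structure.

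\section{Calculus on the flag space}

The variety $Y$ is smooth and projective of pure dimension
\[
d=\sum_i\Big(m_in_i+\binom{m_i}2+\binom{n_i}2\Big)=N\binom n2 .
\]

\subsection{Relations in the Picard group}

\begin{lem}\label{basic}
\textup{(1)} There is a weight $\lambda_0$ such that $\cL_Y(\lambda_0)$ is ample.

\textup{(2)} For $r>0$, the Chern class $c_r(\cH_i)$ is torsion. In particular $[\cH_i]=0$ for all $i$, and $[\omega_i]=0$ for $i\notin T$.
\end{lem}

\begin{proof}
(1) The weight $k^i_j=j$ is relatively ample for $Y\to X$. Add a large multiple of the weight of \eqref{hodge}.

(2) By \eqref{conj}, $c_r(\cH_i)=p^rc_r(\cH_{i+1})$. Going once around $\ZZ/N$ gives $(q^r-1)c_r(\cH_i)=0$.
\end{proof}

We now write down the classes that will generate the nef cone. In $\operatorname{Pic}(Y)_\QQ$, put
\[
h_i=\frac q{q-1}\sum_{u=0}^{N-1}p^{-u}[\omega_{i-u}],\qquad \ell^i_j=h_i-[\cF^i_j]\quad(0\le j\le n).
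\]
The degree of $h_i$ on a curve is the right side of \eqref{intro}. In case (2), we also put
\[
b_j=\sum_{u=0}^{n-1-j}q^{-u},\qquad \varepsilon^i_j=p^{1-i}b_j[\omega_1]-[\cF^i_j]\quad(1\le i\le N,\ 1\le j\le n).
\]
Thus $b_n=0$ and $b_j=1+b_{j+1}/q$. Below, $\sum'$ denotes the sum over all $i$ and all $1\le j\le n-1$ with $j\ne m_i$.

\begin{lem}\label{expand}
For every weight $\lambda$,
\begin{equation}\label{A}
[\cL_Y(\lambda)]={\sum}'\alpha^i_j\,\ell^i_j+\sum_{i\in T}\beta_i\,\ell^{i'}_{m_{i'}}.
\end{equation}
In case \textup{(2)}, we also have
\begin{equation}\label{B}
[\cL_Y(\lambda)]={\sum}'\alpha^i_j\,\varepsilon^i_j+q^{2-n}\gamma\,[\omega_1].
\end{equation}
\end{lem}

\begin{proof}
We have $[\cF^i_j/\cF^i_{j-1}]=\ell^i_{j-1}-\ell^i_j$ and $\ell^i_0=\ell^i_n=h_i$. Summation by parts gives
\[
[\cL_Y(\lambda)]=\sum_i\Big((k^i_1-k^i_n)h_i+\sum_{j=1}^{n-1}\alpha^i_j\ell^i_j\Big).
\]
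If $T$ is empty, every $h_i$ vanishes and we are done. Otherwise use the identity $h_r-[\omega_r]=h_{r-1}/p$. It shows that $h_{i+u}=p^{a(i)-u}\ell^{i'}_{m_{i'}}$ for $i\in T$ and $0\le u<a(i)$. Collecting the multiples of $\ell^{i'}_{m_{i'}}$ gives \eqref{A}.

In case (2), summation by parts gives
\[
[\cL_Y(\lambda)]=-\sum_i\sum_{j=1}^{n-1}\alpha^i_j[\cF^i_j]
=\sum_i\sum_{j=1}^{n-1}\alpha^i_j\varepsilon^i_j+\sum_{j=1}^{n-1}b_j(K_j-K_{j+1})[\omega_1].
\]
Here $\varepsilon^1_{n-1}=0$. Since $b_{r-1}-b_r=q^{r-n}$, the coefficient of $[\omega_1]$ in the last sum is
\[
b_1(K_1-K_n)-\sum_{r=2}^{n-1}q^{r-n}(K_r-K_n)=q^{2-n}\gamma.\qedhere
\]
\end{proof}

\subsection{The smallest strata}

The flag $\cF^{i+1}_\bullet$ induces complete flags on both outer terms of \eqref{conj}. Together they form a second complete flag $\cG^i_\bullet$ in $\cH_i$, the \emph{conjugate flag}. Its graded pieces are the $p$-th powers of those of $\cF^{i+1}_\bullet$, in a cyclically shifted order.

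\begin{lem}\label{strata}
\textup{(1)} There is a point $y\in Y(\FF)$ at which $\cF^i_j=\cG^i_j$ for all $(i,j)$.

\textup{(2)} There is a nonconstant map from a curve to $Y$ along which $\cF^i_j=\cG^i_j$ for all $(i,j)\ne(N,1)$.
\end{lem}

Part (1) also follows from the non-emptiness of Ekedahl--Oort strata \cite{VW}. We give a direct argument, in the spirit of the cycle class computations of \cite{EvdG,WZ}.

\begin{proof}
Let $1\le s\le n-1$, and consider the closed subscheme on which $\cG^i_j\subseteq\cF^i_{j+s}$ for all $i$ and all $j\le n-s$. For $s=n-1$ it is all of $Y$. On this subscheme there are maps of line bundles
\[
\cG^i_j/\cG^i_{j-1}\longrightarrow\cF^i_{j+s}/\cF^i_{j+s-1}\qquad(1\le j\le n-s).
\]
Their common zero locus is given by the same conditions with $s-1$ in place of $s$. Hence the locus $Z$ where the two flags agree is cut out by $d$ successive sections of line bundles. The last $N(n-1)$ of them express the individual equalities $\cG^i_j=\cF^i_j$.

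Put $x^i_j=c_1(\cF^i_j/\cF^i_{j-1})$ and $z^i_j=c_1(\cG^i_j/\cG^i_{j-1})$. The description of $Z$ shows that the class
\[
\zeta=\prod_i\prod_{j<l}(x^i_l-z^i_j)
\]
is represented by a zero-cycle supported on $Z$. So for (1) it suffices to prove $\deg\zeta\ne0$.

Let $R$ be the polynomial ring over $\ZZ$ on the symbols $x^i_j$, modulo the elementary symmetric polynomials in $x^i_1,\dots,x^i_n$ for each $i$. The monomials in which each $x^i_l$ has exponent less than $l$ form a $\ZZ$-basis of $R$ \cite[\S10.2]{Fulton}. So the part of degree $d$ is $R_d=\ZZ\mu$, where $\mu=\prod_{i,l}(x^i_l)^{l-1}$. By Lemma \ref{basic}(2), intersection numbers on $Y$ define a map $\deg:R_d\to\ZZ$. It is nonzero on $c_1(\cL_Y(\lambda_0))^d$, so it is injective. Each $z^i_j$ is $p$ times one of the $x^{i+1}_l$. Therefore $\zeta\equiv\mu\pmod{pR_d}$, and $\deg\zeta\neq0$.

For (2), omit the equation $\cG^N_1=\cF^N_1$. The remaining $d-1$ equations define a closed subscheme containing $y$. By Krull's theorem it has dimension at least $1$. Take the normalization of an integral one-dimensional closed subscheme of it.
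\end{proof}

\section{Proof of the ampleness criterion: Necessity}\label{necessity}

Let $\phi$ be one of the linear forms that Theorem \ref{main} requires to be positive. A \emph{test curve} for $\phi$ is a map from a curve $C$ to $Y$ such that, for some constant $c>0$,
\[
(\cL_Y(\lambda)\cdot C)=c\,\phi(\lambda)\qquad\text{for all }\lambda.
\]
Such a map is nonconstant, because $\phi\ne0$. Thus nefness forces $\phi(\lambda)\ge0$, and ampleness forces $\phi(\lambda)>0$. It remains to find a test curve for each form.

For $\alpha^i_j$ with $j\ne m_i$, start at any point of $Y$ and let $\cF^i_j$ move between $\cF^i_{j-1}$ and $\cF^i_{j+1}$. On this $\PP^1$, the $j$-th and $(j+1)$-st graded pieces are $\cO(-1)$ and $\cO(1)$, and all others are trivial. So $\cL_Y(\lambda)$ has degree $\alpha^i_j$.

For $\beta_i$ we do the same thing with a lattice in place of a subspace.

\begin{lem}\label{pencil}
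In case \textup{(1)}, there is a test curve for $\beta_i$ for each $i\in T$.
\end{lem}

\begin{proof}
Write $a=a(i)$ and $m=m_{i'}$. Let $\bigoplus_rD_r$ be the Dieudonn\'e module of $\GG$ at the point $y$ of Lemma \ref{strata}. For $0\le j\le n$, let $\Lambda^r_j\subseteq D_r$ be the preimage of $\cF^r_j$. Extend these to chains indexed by $j\in\ZZ$ through the rule $\Lambda^r_{j-n}=p\Lambda^r_j$.

The equality $\cF^r_j=\cG^r_j$ says that $\Lambda^r_j=\sF\Lambda^{r+1}_{j+m_{r+1}}$ if $0\le j\le n_{r+1}$, and that $\Lambda^r_j=\sV^{-1}\Lambda^{r+1}_{j-n_{r+1}}$ if $n_{r+1}\le j\le n$. Since $\sV\sF=p$, we get
\begin{equation}\label{shift}
\sV\Lambda^r_j=\Lambda^{r+1}_{j-n_{r+1}}\qquad\text{for all }r,j.
\end{equation}
Call $(r,j)\in\ZZ/N\times\ZZ/n$ the \emph{position} of $\Lambda^r_j$. Then $\sV$ steps from position $(r,j)$ to position $(r+1,j+m_{r+1})$. So the lattices $D_i,\sV D_i,\dots,\sV^aD_i$ occupy the positions
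\[
(i,0),\ (i+1,0),\ \dots,\ (i+a-1,0),\ (i',m).
\]
No two of these are equal or adjacent in the same chain. Indeed, two of them lie in the same chain only if $T=\{i\}$, and then $2\le m\le n-2$ because the signature is not exceptional.

Let $S$ be the perfection of the projective line of lines in the $\FF$-plane $\Lambda^i_{n+1}/\Lambda^i_{n-1}$. Extend all lattices to $W(\cO_S)$, and extend $\sF$ and $\sV$ semilinearly. The tautological line defines a locally free $W(\cO_S)$-module $M$ with
\[
\Lambda^i_{n-1}\subset M\subset\Lambda^i_{n+1}.
\]
For all $0\le u\le a$ and $e\in\ZZ$, replace $p^e\sV^uD_i$ by $p^e\sV^uM$, and keep all other lattices. By \eqref{shift}, each new lattice lies between the two neighbors of the one it replaces, and those neighbors are unchanged. We obtain periodic chains $\tilde\Lambda^r_\bullet$ whose graded pieces are line bundles on $S$.

For the new chains, \eqref{shift} can fail only at the step ending at $(i,0)$ and the step starting at $(i',m)$. Neither step starts at a position $(r,0)$, because $m_i$ and $m$ are nonzero modulo $n$. Hence
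\[
p\tilde\Lambda^{r+1}_n\subseteq\sV\tilde\Lambda^r_n=\tilde\Lambda^{r+1}_{m_{r+1}}\subseteq\tilde\Lambda^{r+1}_n\qquad\text{for all }r.
\]
So $\bigoplus_r\tilde\Lambda^r_n$ is a graded Dieudonn\'e module with Hodge ranks $m_r$, and it agrees with the constant one after inverting $p$. The flags $\tilde\Lambda^r_j/\tilde\Lambda^r_0$ refine its Hodge filtration. By (D2) and (D3), these data define a morphism $S\to Y$.

We compute degrees in $\operatorname{Pic}(S)=\ZZ[1/p]$. The graded pieces just below and just above $M$ have degrees $-1$ and $1$. Since $\sV$ is a $\sigma^{-1}$-linear bijection after inverting $p$, the pieces just below and just above $\sV^uM$ have degrees $-p^{-u}$ and $p^{-u}$. All pieces not adjacent to a new lattice are trivial. Therefore
\[
\deg\cL_Y(\lambda)|_S=\sum_{u=0}^{a-1}p^{-u}\big(k^{i+u}_1-k^{i+u}_n\big)+p^{-a}\big(k^{i'}_{m+1}-k^{i'}_m\big)=p^{-a}\beta_i.
\]
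Finally, $Y$ is of finite type, so $S\to Y$ factors through one of the terms of $S=\varprojlim\PP^1$. Passing to that term multiplies all degrees by a fixed power of $p$.
\end{proof}

\begin{lem}\label{exccurve}
In case \textup{(2)}, the curve $C$ of Lemma \textup{\ref{strata}(2)} is a test curve for $\gamma$.
\end{lem}

\begin{proof}
Put $f^i_j=\deg\cF^i_j|_C$ and $w=\deg\omega_1|_C$. The equalities $\cF^i_j=\cG^i_j$ give
\[
f^i_j=pf^{i+1}_j\quad(1\le i<N),\qquad f^N_{j+1}=p(f^1_j-w)\quad(1\le j\le n-1).
\]
So $f^1_j=w+f^1_{j+1}/q$. As $f^1_n=0$, we find $f^i_j=p^{1-i}b_jw$, which says that every $\varepsilon^i_j$ has degree $0$ on $C$. By \eqref{B},
\[
(\cL_Y(\lambda)\cdot C)=q^{2-n}w\,\gamma\qquad\text{for all }\lambda.
\]
Taking $\lambda=\lambda_0$ shows that $w\ne0$. Also $w\ge0$, since $[\omega_1]$ is a positive multiple of the class of \eqref{hodge}.
\end{proof}

This proves the necessity of the inequalities, both for ampleness and for nefness.

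\section{Degrees of subbundles}

In this section we fix a curve $C$ and a morphism $C\to X$. All bundles are taken on $C$. Recall that $\deg\cH_i=0$.

Choose a line bundle $L$ of positive degree such that every $\cH_i\otimes L$ is globally generated, and put $c=n\deg L$. A globally generated coherent sheaf on $C$ has nonnegative degree. Hence
\begin{equation}\label{bounded}
\deg Q\ge-c\qquad\text{for every coherent quotient $Q$ of $\cH_i$}.
\end{equation}

\subsection{The general bound}

\begin{prop}\label{key}
Every subbundle $\cE\subseteq\cH_i$ satisfies $\deg\cE\le\sum_{u\ge0}p^{-u}\deg\omega_{i-u}$.
\end{prop}

\begin{proof}
Since $H^2(C,T_C)=0$, the curve $C$ lifts to a smooth formal scheme $\mathfrak C$ over $W$. For a coherent sheaf $Q$ on $\mathfrak C$ killed by a power of $p$, define
\[
\deg Q=\chi(Q)-\operatorname{length}(Q_\eta)\,\chi(\cO_C).
\]
Here $\eta$ is the generic point, and the Euler characteristic $\chi$ is computed with lengths of $W$-modules. This degree is additive in short exact sequences. By Riemann--Roch, it is the usual degree when $pQ=0$.

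For $s\ge0$, let $\cM_s$ be the value on $\mathfrak C$ of the crystal $\DD_{i+s}^{(p^s)}$. This is the $\tau_i$-part of the crystal of $\GG^{(p^s)}$ over $C$, so no lift of Frobenius to $\mathfrak C$ is involved. The sheaf $\cM_s$ is locally free, and $\cM_s/p\cM_s=\cH_{i+s}^{(p^s)}$. Since $\sF\sV=p$ and $\sV\sF=p$, the map $\sF:\cM_s\to\cM_{s-1}$ is injective and its image contains $p\cM_{s-1}$. Its cokernel can therefore be read off from \eqref{conj}. Viewing these maps as inclusions, we get
\[
\cM_0\supseteq\cM_1\supseteq\cM_2\supseteq\cdots,\qquad \cM_{s-1}/\cM_s\cong\omega_{i+s}^{(p^s)}.
\]

Let $r$ be a positive multiple of $N$. Let $\cM'\subseteq\cM_r$ be the preimage of $\cE^{(p^r)}\subseteq\cH_i^{(p^r)}$, and put $Q=\cM_0/\cM'$. We filter $Q$ in two ways.

The filtration by the $\cM_s$ has graded pieces $\omega_{i+s}^{(p^s)}$ for $1\le s\le r$, followed by $(\cH_i/\cE)^{(p^r)}$. So $p^{r+1}Q=0$, and
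\[
\deg Q=\sum_{s=1}^rp^s\deg\omega_{i+s}-p^r\deg\cE.
\]
The $p$-adic filtration has graded pieces $p^sQ/p^{s+1}Q$ for $0\le s\le r$. Each is a quotient of $\cM_0/p\cM_0=\cH_i$, through multiplication by $p^s$. So \eqref{bounded} gives
\[
\deg Q\ge-(r+1)c.
\]
Combining the two and dividing by $p^r$, we obtain
\[
\deg\cE\le\sum_{u=0}^{r-1}p^{-u}\deg\omega_{i-u}+\frac{(r+1)c}{p^r}.
\]
Now let $r\to\infty$.
\end{proof}

\subsection{The exceptional bound}

\begin{prop}\label{keyexc}
In case \textup{(2)}, let $1\le i\le N$ and let $\cE\subseteq\cH_i$ be a subbundle of rank $j\ge1$. Then $\deg\cE\le p^{1-i}b_j\deg\omega_1$.
\end{prop}

\begin{proof}
Put $w=\deg\omega_1$, which is nonnegative because \eqref{hodge} is ample. For $1\le i<N$, one of the outer terms of \eqref{conj} vanishes, so $\cH_i\cong\cH_{i+1}^{(p)}$. Thus $\cH_1\cong\cH_i^{(p^{i-1})}$ for $1\le i\le N$, and it suffices to treat $i=1$. The sequence \eqref{conj} for $i=N$ now gives a surjection $v:\cH_1\to\omega_1^{(q)}$, whose kernel is a line bundle of degree $-qw$.

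By \eqref{bounded}, the degrees of the rank $j$ subbundles of $\cH_1$ have a maximum $\mu_j$. We show that $\mu_j\le b_jw$ by descending induction, starting from $\mu_n=0$. Let $j<n$, and let $\cE$ have rank $j$ and degree $\mu_j$. Consider the subbundle
\[
\cE'=v^{-1}\big((\cE\cap\omega_1)^{(q)}\big)\subseteq\cH_1,\qquad \deg\cE'=q\big(\deg(\cE\cap\omega_1)-w\big).
\]

If $\cE\subseteq\omega_1$, then $\cE'$ has rank $j+1$. So $q(\mu_j-w)\le\mu_{j+1}\le b_{j+1}w$, which gives $\mu_j\le b_jw$.

Otherwise $\cE/(\cE\cap\omega_1)$ is a nonzero subsheaf of the line bundle $\cH_1/\omega_1$, so it has degree at most $-w$. Then $\cE'$ has rank $j$ and degree at least $q\mu_j$. Maximality gives $q\mu_j\le\mu_j$, and hence $\mu_j\le0\le b_jw$.
\end{proof}

\section{Proof of the ampleness criterion: Sufficiency}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $C\to Y$ be a map from a curve. Proposition \ref{key}, applied to $\cE=\cF^i_j|_C$, says that $(\ell^i_j\cdot C)\ge0$. So all the classes $\ell^i_j$ are nef. In case (2), Proposition \ref{keyexc} shows in the same way that all the $\varepsilon^i_j$ are nef, and $[\omega_1]$ is nef because \eqref{hodge} is ample.

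If $\lambda$ satisfies the weak inequalities, then \eqref{A} in case (1), or \eqref{B} in case (2), writes $[\cL_Y(\lambda)]$ as a nonnegative combination of nef classes. So $\cL_Y(\lambda)$ is nef.

If $\lambda$ satisfies the strict inequalities, then so does $r\lambda-\lambda_0$ for large $r$. Hence
\[
\cL_Y(\lambda)^{\otimes r}=\cL_Y(r\lambda-\lambda_0)\otimes\cL_Y(\lambda_0)
\]
is the product of a nef and an ample line bundle. It is therefore ample \cite[Corollary 1.4.10]{Laz}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{partial}]
Nefness can be tested after pullback along the proper surjection $Y\to Y_J$. The argument of Lemma \ref{basic}(1) gives an ample automorphic line bundle on $Y_J$. So the strict inequalities imply ampleness, exactly as above.

For the converse, it suffices to see that the relevant test curves of Section \ref{necessity} are not contracted in $Y_J$. This is clear for $\alpha^i_j$ with $(i,j)\in J$. On the weight of \eqref{hodge}, we have $\beta_i=2\delta(p^{a(i)}-1)>0$ in case (1) and $\gamma=2\delta q^{n-2}>0$ in case (2). So the test curves for these forms are not contracted even in $X$.

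For the last assertion, take $J=\emptyset$, put $k^i_j=k_i$ for $i\in T$ and $j\le m_i$, and put $k^i_j=0$ otherwise. Then $\beta_i=p^{a(i)}k_i-k_{i'}$. In case (2), $\gamma=q^{n-2}k_1$ has the same sign as $p^Nk_1-k_1$.
\end{proof}

\end{document}
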